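# Certifiable Near-Optimality on Random Hypergraphs: A Short Self-Contained Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Manohar and Xu study Boolean $k$-CSPs in which the hypergraph is random and an adversary then picks the literal negations. Their main theorem states that, given $\omega((n/\ell)^{k/2}\ell)$ constraints, one can find an assignment in time $n^{O_k(\ell)}$ and certify that it is within $1/\sqrt\ell+o(1)$ of optimal.

We give a short proof from first principles. Their correlation lemma becomes a one-line recursion, with the same linear dependence on $k$. The expansion of random hypergraphs, which they import from earlier work, follows from a single walk count that serves both even and odd arity. The imported bound needs an extra factor of $\log n$ in the number of constraints. Ours does not, so we obtain the theorem at its stated density for every $\ell$.

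## 1 Introduction

Algorithms for random constraint satisfaction problems (CSPs) trade time against density. With roughly
$$m_{k,\ell}:=(n/\ell)^{k/2}\,\ell$$
constraints of arity $k$ on $n$ variables, time $n^{O(\ell)}$ suffices to refute a uniformly random instance [RRS17] and to solve a planted one [BHLM26]. Anderson, Manohar and Xu [AMX26] proposed a goal that covers both tasks: output an upper bound on the optimum, together with an assignment that nearly attains it. They showed that this is possible even when only the hypergraph is random. This paper gives a simpler proof of their theorem.

**The model and the theorem.** We begin with the setting of [AMX26].

**Definition 1.1** ($k$-CSP). An instance $\Psi$ consists of a predicate $P\colon\{\pm1\}^k\to\{0,1\}$, a multiset $\mathcal H$ of $m$ tuples from $[n]^k$ (its *hypergraph*), and literal negations $b_C\in\{\pm1\}^k$ for each $C\in\mathcal H$. We write
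$$\Psi(x)=\mathbb E_{C\sim\mathcal H}\,P(b_{C,1}x_{C(1)},\dots,b_{C,k}x_{C(k)}),\qquad \mathrm{val}(\Psi)=\max_{x\in\{\pm1\}^n}\Psi(x).$$

**Model 1.2** (Random hypergraph, adversarial literals). The $m$ tuples of $\mathcal H$ are independent and uniform in $[n]^k$. An adversary sees $\mathcal H$ and then chooses the negations.

**Theorem 1** ([AMX26, Theorem 1]). *Fix $k\ge2$. There is a deterministic algorithm that, given an integer $\ell\ge1$ and a $k$-CSP $\Psi$, runs in time $n^{O_k(\ell)}$ and returns $\alpha\in[0,1]$ and $\hat x\in\{\pm1\}^n$ such that:*

1. *$\mathrm{val}(\Psi)\le\alpha$ on every input.*
2. *In Model 1.2 with $m=\omega(m_{k,\ell})$, with probability at least $1-e^{-n/2}$ over $\mathcal H$, every choice of negations gives $\Psi(\hat x)\ge\alpha-1/\sqrt\ell-o(1)$.*

**The two halves of the proof.** As in [AMX26], the proof passes through the following property. Here $\mathsf{SoS}_d$ is the set of degree-$d$ pseudo-expectations (Section 2), and $x_{C|J}=\prod_{j\in J}x_{C(j)}$.

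**Definition 1.3** (Certifiable expansion [AMX26, Definition 5.1]). A hypergraph $\mathcal H$ is *$(d,\lambda)$-certifiably expanding* if, for all $\tilde{\mathbb E}\in\mathsf{SoS}_d$ and all $J\subseteq[k]$ with $|J|\ge2$,
$$\Big|\,\mathbb E_{C\sim\mathcal H}\,\tilde{\mathbb E}[x_{C|J}]-\mathbb E_{C\sim[n]^k}\,\tilde{\mathbb E}[x_{C|J}]\,\Big|\le\lambda. \tag{1}$$

The first half says that expansion makes rounding possible.

**Theorem 2.** *Let $d\ge k$ and $L\ge1$, and let $\Psi$ have a $(d,\lambda)$-certifiably expanding hypergraph. From any $\tilde{\mathbb E}\in\mathsf{SoS}_{d+2L}$ one can compute, in time $n^{O(d+L)}$, an assignment $\hat x$ with*
$$\Psi(\hat x)\ge\tilde{\mathbb E}[\Psi]-\|\hat P\|_1\sqrt{4\lambda+2k/L}.$$

For $0<\lambda\le1$, the choice $L=\lfloor k/\lambda\rfloor$ uses degree at most $d+2k/\lambda$ and loses at most $\sqrt{8\lambda}\,\|\hat P\|_1$. This is [AMX26, Theorem 4.1], the formal version of their second theorem.

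The second half says that random hypergraphs expand.

**Theorem 3.** *For each $k\ge2$ there is $c_k>0$ with the following property. Let $k\le\ell\le c_kn$ and $m=D\,m_{k,\ell}$ with $D\ge1$. With probability at least $1-e^{-n/2}$, the hypergraph of Model 1.2 is $(4\ell,\lambda)$-certifiably expanding for*
$$\lambda=O_k\big(D^{-1/10}+\sqrt{\ell/n}\big).$$

**Comparison with earlier proofs.** The algorithm behind Theorem 2 is global correlation rounding [BRS11, RT12]. From [AMX26] we keep the potential function and the use of entrywise products of pseudo-expectations. The main calculation there (Lemma 4.4) expands the rounding error into covariances, applies a variance-weighted Cauchy–Schwarz inequality, telescopes the weights, and converts the covariances into variance decrements. We replace all four steps by one use of Jensen's inequality, in (2) below.

For random hypergraphs, [AMX26, Lemma 5.3] relies on the Kikuchi matrix bounds of [CdX26], or alternatively on [BHLM26]. That lemma assumes $m\ge C_k\lambda^{-2}m_{k,\ell}\log n$, so it yields Theorem 1 only for $m=\omega(m_{k,\ell}\log n)$. For polynomial time, d'Orsi and Trevisan [dT23] avoid the logarithm using a weighted Ihara–Bass formula.

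The work closest to our proof of Theorem 3 is that of Schmidhuber and Hastings [SH26], who refute random XOR without the logarithm when $\ell\log n\le n^{1-\Omega(1)}$. The two ideas that drive our walk count are due to them: parity limits the ways to reuse a hyperedge (Claim 4.3), and revisiting a variable is unlikely (Claim 4.4). Their proof uses degree-normalized matrices, with separate constructions for even and odd arity. We simplify it in three ways:

- Artificial "centers" let one matrix handle both parities.
- Deleting crowded edges, with the loss bounded by Markov's inequality, removes the need for normalization.
- One threshold on the number of revisits splits the walks into a class counted deterministically and a class that is rare.

The argument also reaches every $\ell=o(n)$. Its cost is the exponent $1/10$ in Theorem 3, where [SH26] obtain $1/2$ for refutation. This affects only the rate of the $o(1)$ in Theorem 1; we do not recover the explicit rate in [AMX26, Corollary 4.2].

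The remaining techniques are standard: symmetrization, used for the same purpose in [BHLM26]; the Cauchy–Schwarz trick [CGL07, AOW15]; Kikuchi matrices [WEM19, Has20]; and their pruned two-copy versions [GKM22, HKM23]. We invoke no theorem about rounding or refutation.

Section 2 collects the textbook facts that we use. Section 3 proves Theorem 2 and deduces Theorem 1. Section 4 proves Theorem 3.

## 2 Preliminaries

Throughout, $k\ge2$ and $n\ge2k$, and degrees of pseudo-expectations are even. Running times omit a factor polynomial in the input length. We write $x_U=\prod_{i\in U}x_i$ and use $\oplus$ for symmetric difference. Polynomials are reduced modulo $x_i^2=1$, so they are multilinear.

We expand $P(y)=\sum_{J\subseteq[k]}\hat P(J)y_J$. Parseval's identity and Cauchy–Schwarz give $\|\hat P\|_1:=\sum_J|\hat P(J)|\le2^{k/2}$.

### 2.1 Pseudo-expectations

A *degree-$d$ pseudo-expectation* is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $d$ such that $\tilde{\mathbb E}[1]=1$ and the moment matrix $(\tilde{\mathbb E}[x_Ux_V])_{|U|,|V|\le d/2}$ is positive semidefinite. Every distribution on $\{\pm1\}^n$ gives one.

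**Fact 2.1.** *Let $\tilde{\mathbb E},\tilde{\mathbb E}'\in\mathsf{SoS}_d$.*

*(a) If $f$ and $g$ have degree at most $d/2$, then $\tilde{\mathbb E}[fg]^2\le\tilde{\mathbb E}[f^2]\,\tilde{\mathbb E}[g^2]$. In particular, $|\tilde{\mathbb E}[x_U]|\le1$ for $|U|\le d$.*

*(b) Draw $z\in\{\pm1\}$ with mean $\tilde{\mathbb E}[x_i]$. Then $\tilde{\mathbb E}[f\mid x_i=z]:=\tilde{\mathbb E}[(1+zx_i)f]/\tilde{\mathbb E}[1+zx_i]$ defines an element of $\mathsf{SoS}_{d-2}$. For $\deg f\le d-2$,*
$$\tilde{\mathbb E}[f]=\mathbb E_z\,\tilde{\mathbb E}[f\mid x_i=z],\qquad \tilde{\mathbb E}[x_if]=\mathbb E_z\big[z\,\tilde{\mathbb E}[f\mid x_i=z]\big].$$

*(c) The rule $(\tilde{\mathbb E}\odot\tilde{\mathbb E}')[x_U]:=\tilde{\mathbb E}[x_U]\,\tilde{\mathbb E}'[x_U]$ defines an element of $\mathsf{SoS}_d$.*

Part (c) is the Schur product theorem, applied to the two moment matrices.

**Fact 2.2** (Ellipsoid method [GLS88]). *Given a rational polynomial $f$ of degree at most $d$, one can compute in time $n^{O(d)}$ a rational $\tilde{\mathbb E}\in\mathsf{SoS}_d$ that maximizes $\tilde{\mathbb E}[f]$ up to an additive $2^{-n}$.*

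The method applies because $\mathsf{SoS}_d$, in the coordinates $(\tilde{\mathbb E}[x_U])_{U\neq\emptyset}$, lies in the cube of radius $1$ and contains a ball of radius $n^{-O(d)}$ around the origin.

### 2.2 Concentration

**Fact 2.3** (Bounded differences [McD89]). *Let $\Lambda$ be a function of $m$ independent inputs that changes by at most $2/m$ when one input changes. Then $\Pr[\Lambda>\mathbb E\Lambda+\tau]\le e^{-m\tau^2/2}$ for all $\tau>0$.*

## 3 Rounding CSPs on Certifiably Expanding Hypergraphs

In this section we prove Theorem 2 and then combine it with Theorem 3. The rounding algorithm is that of [AMX26].

> **Algorithm 3.1.**
>
> **Input:** An instance $\Psi$, an integer $L$, and $\tilde{\mathbb E}\in\mathsf{SoS}_{d+2L}$.
>
> **Operations:** For each way of conditioning $\tilde{\mathbb E}$ on the values of fewer than $L$ variables:
> 1. Compute the vector $\mu\in[-1,1]^n$ of conditional means.
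> 2. Move the coordinates of $\mu$ to $\pm1$ one at a time, without decreasing $\Psi(\mu)$.
>
> **Output:** The best assignment found.

Step 2 is possible because $\Psi$ is affine in each coordinate. There are at most $(2n)^L$ conditionings, which gives the running time. It remains to show that one of them has large $\Psi(\mu)$.

**Conditioning makes moments factor.** Set $\tilde{\mathbb E}_0=\tilde{\mathbb E}$. Obtain $\tilde{\mathbb E}_{t+1}$ from $\tilde{\mathbb E}_t$ by picking $i\in[n]$ uniformly and conditioning on $x_i=z$, with $z$ drawn as in Fact 2.1(b). Define
$$\delta_t(U)=\tilde{\mathbb E}_t[x_U]-\prod_{i\in U}\tilde{\mathbb E}_t[x_i].$$

**Lemma 3.2.** *There is $t<L$ such that $\mathbb E\,\mathbb E_{|U|=s}\,\delta_t(U)^2\le2k/L$ for every $s\le k$. The outer expectation is over the conditioning, and $U$ is a uniform $s$-subset of $[n]$.*

*Proof.* Fix $\tilde{\mathbb E}_t$ and let $\mu$ be its mean vector. For a set $U$ with $|U|<k$ and any $i\in[n]$, let $Y_{U,i}=\tilde{\mathbb E}_t[x_U\mid x_i=z]$, viewed as a function of the random sign $z$. If $i\notin U$, then Fact 2.1(b) and Jensen's inequality give
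$$\delta_t(U\cup\{i\})^2=\big(\mathbb E_z[z\,(Y_{U,i}-\mu_U)]\big)^2\le\mathbb E_z(Y_{U,i}-\mu_U)^2=\delta_t(U)^2+\mathrm{Var}_z\,Y_{U,i}. \tag{2}$$

Put $\phi_j(t)=\mathbb E\,\mathbb E_{|U|=j}\,\tilde{\mathbb E}_t[x_U]^2\in[0,1]$. The average of $\mathrm{Var}_z\,Y_{U,i}$ over the conditioning, over $|U|=j$ and over $i\in[n]$ is exactly $\phi_j(t+1)-\phi_j(t)$. Restricting to $i\notin U$ at most doubles this average, because $j\le n/2$.

Now average (2) and sum over $j<s$, starting from $\delta_t(\emptyset)=0$. For all $s\le k$ we get
$$\mathbb E\,\mathbb E_{|U|=s}\,\delta_t(U)^2\le2\sum_{j=0}^{k-1}\big(\phi_j(t+1)-\phi_j(t)\big).$$
The right-hand sides for $t=0,\dots,L-1$ add up to at most $2k$, so one of them is at most $2k/L$. ∎

**Proofs of Theorems 1 and 2.** Expansion transfers Lemma 3.2 from uniform tuples to the tuples of $\mathcal H$.

*Proof of Theorem 2.* Take $t$ from Lemma 3.2. Let $\mu$ be the mean vector of $\tilde{\mathbb E}_t$, and let $\pi$ denote expectation under the product distribution on $\{\pm1\}^n$ with mean $\mu$.

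The monomial $x_{C|J}$ equals $x_U$, where $U$ is the set of indices that occur in it an odd number of times. Write $\delta(C|J)=\delta_t(U)$. This vanishes when $|J|\le1$. For $|J|\ge2$, observe that
$$\delta(C|J)^2=\big(\tilde{\mathbb E}_t\odot\tilde{\mathbb E}_t-2\,\tilde{\mathbb E}_t\odot\pi+\pi\odot\pi\big)[x_{C|J}].$$
By Fact 2.1(c), inequality (1) applies to each of the three products. Hence
$$\mathbb E_{C\sim\mathcal H}\,\delta(C|J)^2\le4\lambda+\mathbb E_{C\sim[n]^k}\,\delta(C|J)^2.$$
For uniform $C$, the set $U$ is uniform given its size. So by Lemma 3.2, the last term has expectation at most $2k/L$.

In the Fourier expansion of $\Psi$, the negations affect only the signs of the terms. Therefore
$$\tilde{\mathbb E}_t[\Psi]-\Psi(\mu)\le\sum_J|\hat P(J)|\;\mathbb E_{C\sim\mathcal H}|\delta(C|J)|.$$
Take expectations over the conditioning. Since $\mathbb E\,\tilde{\mathbb E}_t[\Psi]=\tilde{\mathbb E}[\Psi]$, Cauchy–Schwarz gives
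$$\mathbb E\,\Psi(\mu)\ge\tilde{\mathbb E}[\Psi]-\|\hat P\|_1\sqrt{4\lambda+2k/L}.$$
Algorithm 3.1 tries every possible $\mu$, so it does at least this well. ∎

*Proof of Theorem 1.* If $\ell\ge n/\log_2n$, then $2^n\le n^\ell$, and we find the exact optimum by exhaustive search.

Otherwise, set $d=4k\ell$ and $L=2^{k+1}k\ell$. Use Fact 2.2 to find a near-maximizer $\tilde{\mathbb E}\in\mathsf{SoS}_{d+2L}$ of $\tilde{\mathbb E}[\Psi]$. Return $\alpha=\min\{1,\tilde{\mathbb E}[\Psi]+2^{-n}\}$ and the output $\hat x$ of Algorithm 3.1. Every assignment defines a pseudo-expectation, so $\mathrm{val}(\Psi)\le\alpha$.

Apply Theorem 3 at level $k\ell$. We have $k\ell=o(n)$ and $m/m_{k,k\ell}\ge m/m_{k,\ell}\to\infty$. So with probability at least $1-e^{-n/2}$, the hypergraph is $(d,\lambda)$-certifiably expanding with $\lambda=o(1)$. This event does not involve the negations. When it holds, Theorem 2 gives
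$$\alpha-\Psi(\hat x)\le2^{-n}+2^{k/2}\big(\sqrt{2k/L}+2\sqrt\lambda\big)=1/\sqrt\ell+o(1).\qquad∎$$

## 4 Random Hypergraphs Are Certifiably Expanding

In this section we derive Theorem 3 from one lemma about random XOR polynomials, and then prove the lemma.

Fix $r\ge1$, and let $r\le\ell\le n/2$. A $2r$-set $V\subseteq[n]$ is *active* at an $\ell$-set $S$ if $|V\cap S|=r$. In that case $S\oplus V$ is again an $\ell$-set, and we call the elements of $V\setminus S$ the *entering* variables. Let
$$p=\binom\ell r\binom{n-\ell}r\Big/\binom n{2r}=\Theta_r\big((\ell/n)^r\big).$$
By symmetry, $p$ is the probability that $V$ is active at $S$ when either set is fixed and the other is uniform.

**Lemma 4.1** (XOR with centers). *Let $\ell\ge r$, and let $n/\ell$ exceed a large enough constant depending on $r$. For each "hyperedge" $e\in[m]$, draw independently and uniformly a $2r$-set $V_e\subseteq[n]$, a center $u_e\in[h]$ and a sign $\sigma_e$. Fix $y_1,\dots,y_h\in\{1,x_1,\dots,x_n\}$, and put*
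$$\Phi=\frac1m\sum_e\sigma_e\,y_{u_e}x_{V_e},\qquad a=mp,\qquad\Delta=a^2/h.$$
*If $a\le h$ and $\Delta\ge K^5\ell$ for some $K\ge1$, then*
$$\mathbb E\max_{\tilde{\mathbb E}\in\mathsf{SoS}_{4\ell}}\tilde{\mathbb E}[\Phi]^2\le h/m+O(1/K).$$

### 4.1 Adding signs and centers: proof of Theorem 3

Write $\mathcal H=(C_1,\dots,C_m)$. Let $\Lambda_J$ be the maximum of the left side of (1) over $\mathsf{SoS}_{4\ell}$. Since $\Lambda_J\le2$ always, we may assume that $D$ is large in terms of $k$.

Changing one tuple changes $\max_J\Lambda_J$ by at most $2/m$, and $m\ge Dn$. By Fact 2.3 with $\tau=D^{-1/2}$, it is enough to bound $\mathbb E\Lambda_J$ for each of the at most $2^k$ sets $J$.

**Signs.** Let $(C'_e)$ be an independent copy of $(C_e)$. By Jensen's inequality,
$$\mathbb E\Lambda_J\le\mathbb E\max_{\tilde{\mathbb E}}\Big|\frac1m\sum_e\tilde{\mathbb E}\big[x_{C_e|J}-x_{C'_e|J}\big]\Big|.$$
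Swapping $C_e$ with $C'_e$ preserves the joint distribution, so we may multiply the terms by independent uniform signs $\sigma_e$. The triangle inequality then gives
$$\mathbb E\Lambda_J\le2\,\mathbb E\max_{\tilde{\mathbb E}}\Big|\frac1m\sum_e\sigma_e\tilde{\mathbb E}[x_{C_e|J}]\Big|.$$

**Centers.** Let $r=\lfloor|J|/2\rfloor$. Set $n_0=1$ if $|J|$ is even and $n_0=n$ if it is odd. Let $h$ be the least multiple of $n_0$ with $h\ge a$. In the even case, take every $y_u=1$. In the odd case, let $y_1,\dots,y_h$ list each variable $h/n$ times.

In both cases, $y_{u_e}x_{V_e}$ is distributed as $x_{C_e|J}$ conditioned on its first $2r$ indices being distinct. That condition fails with probability at most $k^2/n$. Coupling the two sums term by term yields
$$\mathbb E\Lambda_J\le2\,\mathbb E\max_{\tilde{\mathbb E}}|\tilde{\mathbb E}[\Phi]|+4k^2/n.$$

**Parameters.** We have $m\ge D\ell(n/\ell)^{|J|/2}$. Thus $a=\Omega_k(D\ell)$ in the even case and $a=\Omega_k(D\sqrt{n\ell})$ in the odd case. Since $h\le a+n_0$, both cases give
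$$\Delta\ge\tfrac12\min\{a,\,a^2/n_0\}=\Omega_k(D\ell),\qquad h/m\le p+n/m=O_k(\ell/n+1/D).$$
Lemma 4.1 with $K=(\Delta/\ell)^{1/5}$ now shows that $\mathbb E\Lambda_J=O_k(D^{-1/10}+\sqrt{\ell/n})$. ∎

### 4.2 Deleting crowded steps: proof of Lemma 4.1

Let $\Phi_u=\sum_{e:\,u_e=u}\sigma_ex_{V_e}$. By Cauchy–Schwarz and Fact 2.1(a),
$$\tilde{\mathbb E}[\Phi]^2\le\frac h{m^2}\sum_u\tilde{\mathbb E}[y_u\Phi_u]^2\le\frac h{m^2}\sum_u\tilde{\mathbb E}[\Phi_u^2]=\frac hm+\frac h{m^2}\,\tilde{\mathbb E}[Q], \tag{3}$$
where $Q=\sum\sigma_e\sigma_f\,x_{V_e}x_{V_f}$, summed over ordered pairs $e\ne f$ with $u_e=u_f$.

**The Kikuchi graph.** A *state* is a pair $R=(S,T)$ of $\ell$-sets, and $x_R:=x_Sx_T$. There are $N=\binom n\ell^2$ states. A *step* at $R$ is an ordered pair $(e,f)$ of distinct hyperedges with the same center, such that $V_e$ is active at $S$ and $V_f$ is active at $T$. It leads to $R'=(S\oplus V_e,\,T\oplus V_f)$, and the same pair gives the *reverse* step from $R'$ to $R$.

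The expected number of steps at a state is at most $m^2p^2/h=\Delta$. Each pair in $Q$ is a step at exactly $p^2N$ states, so
$$p^2N\,Q=\sum_{\text{steps }R\to R'}\sigma_e\sigma_f\,x_Rx_{R'}. \tag{4}$$

**Deletion.** Call a step $(e,f)$ at $R=(S,T)$ *crowded* if at least one of the following holds:

1. There are more than $K\Delta$ steps at $R$.
2. There are more than $K$ steps at $R$ with center $u_e$.
3. More than $Ka$ hyperedges are active at $S$ or $T$.

Delete every crowded step together with its reverse. Let $X$ be the number of deleted steps, and let $G$ be the remaining multigraph. Neither depends on the signs.

To bound $\mathbb EX$, condition on the sets and centers of $e$ and $f$, and suppose that $(e,f)$ is a step at $R$. Then:

- At most two steps at $R$ use both $e$ and $f$.
- The steps using exactly one of them have expected number at most $4a/h\le4$.
- The steps using neither have expected number at most $\Delta$. Those among them with center $u_e$ have expected number at most $\Delta/h\le1$.
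- The expected number of active hyperedges is at most $2+2a$.

Since $a\ge\Delta\ge1$, the counts in conditions 1–3 have means at most $7\Delta$, $7$ and $4a$. By Markov's inequality, the step is crowded with probability at most $18/K$. Hence $\mathbb EX\le36N\Delta/K$.

**The spectral bound.** Let $B_{R,R'}$ be the sum of $\sigma_e\sigma_f$ over the steps of $G$ from $R$ to $R'$. The matrix $B$ is symmetric. The matrix $(\tilde{\mathbb E}[x_Rx_{R'}])$ is positive semidefinite with unit diagonal, so (4) gives $p^2N\,\tilde{\mathbb E}[Q]\le N\|B\|+X$. Substituting into (3),
$$\max_{\tilde{\mathbb E}}\tilde{\mathbb E}[\Phi]^2\le\frac hm+\frac{\|B\|}\Delta+\frac X{N\Delta}.$$
Taking expectations and applying the next lemma proves Lemma 4.1. ∎

**Lemma 4.2.** $\mathbb E\|B\|=O(\Delta/K)$.

### 4.3 Counting even walks: proof of Lemma 4.2

Set $q=\ell\lceil\ln(n/\ell)\rceil$. Then $\ln N\le2\ell(1+\ln(n/\ell))\le4q$, so $N^{1/2q}=O(1)$.

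Call a walk *even* if it uses each hyperedge an even number of times. Averaged over the signs, $\operatorname{tr}B^{2q}$ equals the number of closed even walks of length $2q$ in $G$. Since $\mathbb E\|B\|\le(\mathbb E\operatorname{tr}B^{2q})^{1/2q}$, it suffices to prove that, from any fixed starting state $(S_0,T_0)$,
$$\mathbb E\,\#\{\text{even walks of length }2q\text{ in }G\}\le O(\Delta/K)^{2q}. \tag{5}$$

During a walk, a hyperedge is *open* if it has been used an odd number of times so far. We single out two kinds of step:

- A step is *closing* if it uses a hyperedge that was open just before it.
- A step is a *collision* if it uses some hyperedge $e$ for the first time, and an entering variable of $e$ lies in $V_g$ for another hyperedge $g$ used in this step or earlier.

The first claim shows that a walk with few collisions has few ways to close. The second shows that collisions are rare.

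**Claim 4.3.** *A walk in $G$ with at most $K\ell$ collisions can be extended by a closing step in at most $12K^2\ell$ ways.*

*Proof.* Suppose the walk ends at $(S,T)$. Let $F$ be the set of open hyperedges, and let $U=S_0\cup T_0\cup S\cup T$, so $|U|\le4\ell$. We have
$$\bigoplus_{e\in F}V_e=S_0\oplus T_0\oplus S\oplus T.$$
Hence each variable outside $U$ lies in an even number of members of $F$.

At most $2K\ell$ members of $F$ were first used in a collision. For the others, the sets of entering variables at first use are pairwise disjoint. So $F$ covers at least $r(|F|-2K\ell)-4\ell$ variables outside $U$, and it covers each of them at least twice.

There are $2r|F|$ incidences between members of $F$ and variables, so at most $4rK\ell+8\ell$ of them involve $U$. A member that is active at $S$ or $T$ accounts for at least $r$ of these. Thus at most $12K\ell$ open hyperedges are active. A closing step has the center of one of them, and by condition 2, $G$ has at most $K$ steps at $(S,T)$ with any given center. ∎

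**Claim 4.4.** *Let $\eta=32r^2q/n$ and $A\subseteq[2q]$. The expected number of walks of length $2q$ in $G$ from $(S_0,T_0)$ that have a collision at every time in $A$ is at most $(K\Delta)^{2q}\eta^{|A|}$.*

*Proof.* For $I\subseteq[m]$, build $G_I$ in the same way as $G$, with the same thresholds, using only the hyperedges in $I$. Removing a hyperedge cannot make a step crowded. So a walk in $G_I$ that does not use $e$ is also a walk in $G_{I\setminus\{e\}}$.

Let $Z_t(I)$ count the walks of length $t$ in $G_I$ from $(S_0,T_0)$ that have a collision at every time in $A\cap[t]$. Let $z_t=\max_I\mathbb EZ_t(I)$. Then $z_0=1$, and condition 1 gives $z_t\le K\Delta\,z_{t-1}$. We show that an extra factor $\eta$ is gained when $t\in A$.

Choose the new hyperedge $e\in I$ that causes the collision at time $t$, and choose whether it comes first or second in its pair. There are at most $2m$ choices. The first $t-1$ steps form a walk counted by $Z_{t-1}(I\setminus\{e\})$.

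Condition on all hyperedges other than $e$, and fix such a walk. The pair $(V_e,u_e)$ is still uniform. By condition 3, either the walk has no extension in $G_I$, or there are at most $Ka$ candidates in $I\setminus\{e\}$ for the partner $f$ of $e$.

Given $f$, three things must happen. The center $u_e$ must equal $u_f$, which has probability $1/h$. The set $V_e$ must be active at the appropriate $\ell$-set, which has probability $p$. Finally, an entering variable must be among the at most $8rq$ variables of $V_f$ and the earlier hyperedges. Given that $V_e$ is active, its entering variables form a uniform $r$-subset of a set of size $n-\ell\ge n/2$. So the last event has conditional probability at most $16r^2q/n$. Altogether,
$$z_t\le2m\cdot Ka\cdot\frac ph\cdot\frac{16r^2q}n\cdot z_{t-1}=K\Delta\,\eta\,z_{t-1}.\qquad∎$$

We now prove (5) by splitting the even walks into two classes.

**At most $K\ell$ collisions.** An even walk makes $4q$ uses of hyperedges, and exactly half are uses of an open hyperedge. So at least $q$ of its steps are closing. Choose $q$ closing times, in at most $4^q$ ways. Apply Claim 4.3 at those times and condition 1 at the others. Since $\Delta\ge K^5\ell$, the number of walks in this class is at most
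$$4^q\,(12K^2\ell)^q\,(K\Delta)^q\le(48\Delta^2/K^2)^q.$$

**More than $K\ell$ collisions.** We have $\eta=O_r\big(\frac\ell n\ln\frac n\ell\big)$, while $\exp(-q/2\ell)=\Omega(\sqrt{\ell/n})$. As $n/\ell$ is large, $\eta\le\exp(-q/2\ell)$. Sum Claim 4.4 over the sets $A$ with $|A|>K\ell$. The expected number of walks in this class is at most
$$4^q\,(K\Delta)^{2q}\exp(-Kq/2)=\big(4K^4\exp(-K/2)\big)^q\,(\Delta/K)^{2q}.$$

Since $K^4\exp(-K/2)$ is bounded, both classes contribute $O(\Delta/K)^{2q}$. This proves (5), and with it Lemma 4.2. ∎

## References

[AMX26] P. Anderson, P. Manohar and J. Xu. Certifiable near-optimality: A simple framework for unifying search and refutation for (semi)random CSPs. arXiv:2609.38367.

[AOW15] S. R. Allen, R. O'Donnell and D. Witmer. How to refute a random CSP. FOCS 2015.

[BHLM26] A. Basu, J.-T. Hsieh, A. D. Lin and P. Manohar. Solving random planted CSPs below the $n^{k/2}$ threshold. arXiv:2507.10833.

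[BRS11] B. Barak, P. Raghavendra and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.

[CdX26] S. O. Chan, T. d'Orsi and J. Xu. Strongly refuting random CSP without literals. arXiv:2604.27336.

[CGL07] A. Coja-Oghlan, A. Goerdt and A. Lanka. Strong refutation heuristics for random $k$-SAT. *Combinatorics, Probability and Computing*, 2007.

[dT23] T. d'Orsi and L. Trevisan. A Ihara-Bass formula for non-Boolean matrices and strong refutations of random CSPs. arXiv:2204.10881.

[GKM22] V. Guruswami, P. K. Kothari and P. Manohar. Algorithms and certificates for Boolean CSP refutation: Smoothed is no harder than random. STOC 2022.

[GLS88] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[Has20] M. B. Hastings. Classical and quantum algorithms for tensor principal component analysis. *Quantum*, 2020.

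[HKM23] J.-T. Hsieh, P. K. Kothari and S. Mohanty. A simple and sharper proof of the hypergraph Moore bound. SODA 2023. arXiv:2207.10850.

[McD89] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.

[RRS17] P. Raghavendra, S. Rao and T. Schramm. Strongly refuting random CSPs below the spectral threshold. STOC 2017. arXiv:1605.00058.

[RT12] P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.

[SH26] A. Schmidhuber and M. B. Hastings. The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672.

[WEM19] A. S. Wein, A. El Alaoui and C. Moore. The Kikuchi hierarchy and tensor PCA. FOCS 2019. arXiv:1904.03858.
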